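# A short proof that the computable Friedman–Stanley jump is proper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemens, Coskey and Krakoff proved that every hyperarithmetic set is many-one reducible to every fixed point of the computable Friedman–Stanley jump. Hence the jump is proper on hyperarithmetic equivalence relations. We give a one-page proof. By the recursion theorem, a fixed point can test whether two ordinal ranks are equal, and membership in a hyperarithmetic set is such a test. The proof gives a stronger conclusion: any two disjoint $\Pi^1_1$ sets are separated by a set many-one reducible to the fixed point.

## 1. Introduction

For equivalence relations $E,F$ on $\mathbb N$, write $E\le F$ if some total computable $f$ satisfies $x\,E\,y\iff f(x)\,F\,f(y)$. Write $E<F$ if $E\le F$ and $F\not\le E$. In a many-one reduction $A\le_m E$, we regard $E$ as a set of pairs.

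We index the c.e. sets by $W_e=\operatorname{ran}\varphi_e$, and write $X=_E Y$ if the sets $X$ and $Y$ meet the same $E$-classes. The *computable Friedman–Stanley jump* of $E$, denoted $E^{\dot+}$ in [2], is
$$e\;E^+\,e'\iff W_e=_E W_{e'}.$$
Sending $x$ to an index for $\{x\}$ shows that $E\le E^+$. We call $E$ a *fixed point* if also $E^+\le E$. The following is the main theorem of [2], in both of its forms.

**Theorem A** (Clemens–Coskey–Krakoff [2, Theorems 3.1 and 3.2]).

1. *If $E^+\le E$, then $A\le_m E$ for every hyperarithmetic set $A$.*
2. *If $E$ is hyperarithmetic, then $E<E^+$.*

### Previous work

The proof in [2] has three stages.

- It iterates the jump along Kleene's $\mathcal O$. Two effective transfinite recursions show that a fixed point bounds its own iterates, and that the iterates $\mathrm{Id}^{+a}$ of the identity absorb products with $\mathrm{Id}$.
- It introduces "subset-reductions" and proves uniform closure lemmas for existential quantifiers, universal quantifiers and limits.
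- A third recursion, on computable Borel codes, reduces each hyperarithmetic set to some $\mathrm{Id}^{+a}$.

Andrews and San Mauro [1] later proved that every hyperarithmetic *equivalence relation* is computably reducible to some $\mathrm{Id}^{+a}$, and hence to every fixed point. These are the only proofs of Theorem A that I know of, and both pass through the transfinite iterates.

### What is new

Section 2 proves Theorem A directly, with a single use of the recursion theorem. It needs no iterated jumps, ordinal notations, Borel codes or auxiliary reducibilities. With no extra work it proves the following statement, which appears to be new.

**Theorem B.** *Suppose $E^+\le E$. For any disjoint $\Pi^1_1$ sets $A,B\subseteq\mathbb N$ there is a set $C\le_m E$ with $A\subseteq C$ and $B\cap C=\emptyset$.*

Section 3 is not needed for either theorem. It shows that the method also recovers the results of [1, 2] on the cofinality of the iterates, and that Theorem B does not follow merely from bounding all hyperarithmetic equivalence relations. We do not pursue the level-by-level estimates discussed in [2].

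Besides the s-m-n and recursion theorems, Section 2 uses two textbook facts (see [6, Chapters I and II]).

- The hyperarithmetic sets are $\Pi^1_1$, and are closed under complement and Turing jump.
- *Normal form.* For every $\Pi^1_1$ set $A$ there is a uniformly computable sequence of nonempty trees $T_n\subseteq\mathbb N^{<\mathbb N}$ such that $n\in A$ if and only if $T_n$ has no infinite branch.

The ideas we combine are classical. Lemma 1 is an effective Mostowski collapse. The connection between the Borel jump and well-founded trees goes back to Friedman and Stanley [4]. Taking the minimum of two ranks by a product is a standard device, used for computable reducibility in [3].

## 2. The proof

### Ranks

An *order* will mean a computable strict partial order $\prec$ on a computable set, whose elements are coded by natural numbers. It need not be well-founded. Put $|x|=\infty$ if an infinite descending sequence starts at $x$. Otherwise let $|x|=\sup\{|x'|+1:x'\prec x\}$ be the usual ordinal rank. We regard $\infty$ as larger than every ordinal.

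We recall two elementary facts. First, the set $D(x)=\{|x'|:x'\prec x\}$ satisfies
$$D(x)=\{\beta:\beta<|x|\}\ \text{ if }|x|<\infty,\qquad \infty\in D(x)\ \text{ if }|x|=\infty. \tag{1}$$
The second clause is immediate. For the first, if $\beta<|x|<\infty$, then some $x'\prec x$ has $|x'|\ge\beta$. Either $|x'|=\beta$, or $\beta\in D(x')\subseteq D(x)$ by induction and transitivity.

Second, order the product of two orders by letting $(x',y')\prec(x,y)$ when $x'\prec x$ and $y'\prec y$. Then
$$|(x,y)|=\min(|x|,|y|). \tag{2}$$
Indeed, a point has rank at least $\beta+1$ exactly when some point below it has rank at least $\beta$. So, by induction on $\beta$, we have $|(x,y)|\ge\beta$ exactly when $|x|\ge\beta$ and $|y|\ge\beta$.

### A fixed point tests equality of ranks

**Lemma 1.** *Suppose $E^+\le E$. For every order there is a total computable $g$ such that, for all $x,y$ with $|x|<\infty$,*
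$$g(x)\;E\;g(y)\iff |x|=|y|.$$

*Proof.* Let $f$ reduce $E^+$ to $E$. By the s-m-n theorem there is a total computable $d$ with
$$W_{d(i,x)}=\{\varphi_i(x'):x'\prec x\text{ and }\varphi_i(x')\!\downarrow\}.$$
By the recursion theorem there is an $i$ with $\varphi_i(x)=f(d(i,x))$ for all $x$. Put $g=\varphi_i$. This function is total because $f$ and $d$ are total. Since $f$ is a reduction,
$$g(x)\;E\;g(y)\iff \{g(x'):x'\prec x\}=_E\{g(y'):y'\prec y\}. \tag{3}$$

We argue by induction on $|x|$, for all $y$ at once. The right side of (3) says that each $g(x')$ is $E$-equivalent to some $g(y')$, and conversely. Since $|x'|<|x|$, the induction hypothesis lets us replace $g(x')\,E\,g(y')$ by $|x'|=|y'|$. So the right side of (3) says that $D(x)=D(y)$. By (1), this holds exactly when $|x|=|y|$. ∎

### Proof of Theorem B

Apply the normal form to $A$ and to $B$. Take the disjoint union of all the resulting trees, placing each node above its proper extensions. This is an order, and the roots form computable sequences $(s_n)$ and $(t_n)$ with
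$$n\in A\iff|s_n|<\infty,\qquad n\in B\iff |t_n|<\infty.$$
Apply Lemma 1 to the product of this order with itself, and let
$$C=\{n: g(s_n,t_n)\;E\;g(s_n,s_n)\}.$$
Then $C\le_m E$. We compute the ranks of the two pairs by (2).

- If $n\in A$, then $|s_n|<\infty=|t_n|$. Both pairs have the ordinal rank $|s_n|$, so $n\in C$.
- If $n\in B$, then $|t_n|<\infty=|s_n|$. The first pair has ordinal rank and the second has rank $\infty$, so $n\notin C$. ∎

### Proof of Theorem A

For part 1, apply Theorem B to $A$ and its complement. Then $A=C\le_m E$.

For part 2, we already know that $E\le E^+$. If $E$ were hyperarithmetic and $E^+\le E$, part 1 would many-one reduce the Turing jump of $E$ to $E$, which is impossible. ∎

## 3. Complements

### 3.1. Equivalence relations and iterated jumps

For $a\in\mathcal O$, the iterate $I_a=\mathrm{Id}^{+a}$ is defined in [2] by $I_1=\mathrm{Id}$, $I_{2^b}=I_b^+$, and
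$$\langle n,u\rangle\;I_{3\cdot5^e}\;\langle n',v\rangle\iff n=n'\text{ and }u\;I_{\varphi_e(n)}\,v.$$

**Theorem C** (Andrews–San Mauro [1]). *Let $R$ be a hyperarithmetic equivalence relation. Then $R\le E$ for every fixed point $E$, and $R\le I_a$ for some $a\in\mathcal O$.*

This contains the result of [2] that each hyperarithmetic set $A$ is many-one reducible to some $I_a$. To see this, let the nontrivial classes of $R$ be the sets $\{2n,2n+1\}$ with $n\in A$.

For an infinite well-founded order $P$, let $\sim_P$ be the relation "has the same rank as", with the domain computably identified with $\mathbb N$. The next lemma records an equivalence class by ranks, in the spirit of [3].

**Lemma 2.** *For every hyperarithmetic equivalence relation $R$ there is a well-founded order $P$ with $R\le(\sim_P)^+$.*

*Proof.* Apply the normal form to $R$ and its complement. This gives an order $Q$ with computable families of points $s_{mk},t_{mk}$ such that exactly one of $s_{mk},t_{mk}$ has rank $\infty$, and
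$$|t_{mk}|=\infty\iff m\,R\,k.$$
Let $V$ be the disjoint union, over all $m,k$, of the orders $\{p\in Q\times Q:p\preceq(s_{mk},t_{mk})\}$. It is well-founded by (2). Form $U$ by adding a chain $u_0\prec u_1\prec\cdots$ above all of $V$, and put $\alpha=|u_0|$. Then $|u_k|=\alpha+k$. If $m\,R\,k$ fails, then $|t_{mk}|=|(s_{mk},t_{mk})|<\alpha$.

Let $P$ be the disjoint union of $V$ and $U\times Q$, which is again well-founded. The sets
$$X_m=V\cup\{(u_k,t_{mk}):k\in\mathbb N\}\subseteq P$$
are uniformly c.e. By (1) and (2), the set of ranks of the members of $X_m$ is
$$\{\beta:\beta<\alpha\}\cup\{\alpha+k:m\,R\,k\}.$$
So $X_m$ and $X_{m'}$ realize the same ranks exactly when $m\,R\,m'$. ∎

*Proof of Theorem C.* Take $P$ from Lemma 2. The jump is monotone, since a reduction can be applied to each member of a c.e. set. If $E$ is a fixed point, Lemma 1 gives ${\sim_P}\le E$. Hence $R\le(\sim_P)^+\le E^+\le E$.

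For the second assertion we repeat Lemma 1 one level at a time. The recursion theorem gives a total computable $h$ such that, for $x\in P$,
$$
\begin{aligned}
W_{h(1,x)}&=\emptyset,\\
W_{h(2^b,x)}&=\{h(b,x'):x'\prec x\}\qquad(b\ge1),\\
W_{h(3\cdot5^e,x)}&=\{\langle n,z\rangle:\varphi_e(n)\!\downarrow\text{ and }z\in W_{h(\varphi_e(n),x)}\}.
\end{aligned}
$$
We show by induction that if $a\in\mathcal O$ denotes the ordinal $\gamma$, then
$$h(a,x)\;I_a^+\;h(a,y)\iff\min(|x|,\gamma)=\min(|y|,\gamma). \tag{4}$$

For $a=1$, both sides hold.

Suppose $a=2^b$, where $b$ denotes $\beta$. By the induction hypothesis, the left side says that the set $\{\min(|x'|,\beta):x'\prec x\}$ equals the corresponding set for $y$. By (1), this set consists of the ordinals below $\min(|x|,\beta+1)$. This proves (4).

Suppose $a=3\cdot5^e$, where $\varphi_e(n)$ denotes $\gamma_n$. By the induction hypothesis, the left side says that $\min(|x|,\gamma_n)=\min(|y|,\gamma_n)$ for all $n$. Since $\gamma=\sup_n\gamma_n$, this proves (4).

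Finally, the ranks in a computable well-founded order are bounded by an ordinal with a notation $a\in\mathcal O$ [6, Chapter I]. For such an $a$, (4) gives ${\sim_P}\le I_a^+$. Thus $R\le I_a^{++}=I_{2^{2^a}}$. ∎

### 3.2. Theorem B is a strict strengthening

**Proposition 3.** *There is an equivalence relation $F$ such that $R\le F$ for every hyperarithmetic equivalence relation $R$, but the conclusion of Theorem B fails for $F$. In particular, no fixed point is computably reducible to $F$.*

*Proof.* There are disjoint $\Pi^1_1$ sets $A,B\subseteq\mathbb N$ that no hyperarithmetic set separates [5, §4B]. List, noneffectively, the hyperarithmetic equivalence relations $R_j$ and the total computable maps $p_j:\mathbb N\to\mathbb N^2$. Divide $\mathbb N$ into the columns $\{\langle k,z\rangle:z\in\mathbb N\}$, and put $F_0=\mathrm{Id}$.

Suppose $F_j$ has been defined and is hyperarithmetic. Then so is $C_j=p_j^{-1}(F_j)$, and we can choose $n_j\in(A\setminus C_j)\cup(B\cap C_j)$. Form $F_{j+1}$ from $F_j$ by copying $R_j$ onto an unused column that contains no coordinate of $p_0(n_0),\dots,p_j(n_j)$. This relation is again hyperarithmetic.

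The union $F=\bigcup_jF_j$ is an equivalence relation, and $R_j\le F$ for all $j$. It agrees with $F_j$ on the pair $p_j(n_j)$, so $p_j^{-1}(F)$ fails to separate $A$ from $B$ at $n_j$. The last assertion follows from Theorem B, since $E\le F$ implies $E\le_m F$. ∎
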